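\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{observation}{\sc Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Equal Pay for \emph{Similar} Work: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gentile Passaro, Kojima, and Pakzad-Hurson show that an ``equal pay for similar work'' (EPSW) law generically segregates two competing firms and shifts the wage gap toward the larger group of workers. I give a short proof of both results. Either firm can lawfully take over an entire group, and adding the resulting inequalities replaces the original case analysis. The argument also shows that the wage-gap result needs no genericity, and that for given productivity distributions segregation fails for at most one ratio of group sizes.
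\end{abstract}

\section*{Introduction}

\begin{flushright}
\begin{quote}
``An employer shall not pay any of its employees at wage rates less than the rates paid to employees of the opposite sex for substantially similar work\ldots''
\end{quote}
--California Labor Code, Section 1197.5(a)
\end{flushright}

A law of this kind compares the pay of workers in different groups. It places no restriction on a firm whose workers all belong to one group. \citet{GKP}, henceforth GKP, study what follows when two firms compete under such an ``equal pay for similar work'' (EPSW) rule. Their main theoretical result has two halves. Generically, every core outcome is fully segregated (their Proposition 2). And the wage gap moves toward the majority group, by more when profits are higher (their Proposition 3).

This paper proves both halves from one observation. Call the amount by which a group's total productivity exceeds its pay the group's \emph{rent}. Either firm can dismiss its staff and hire one whole group for slightly more than that group now earns, and doing so is always lawful. So in the core each firm earns at least the rent of each group. But the two firms together cannot earn more than the two rents together. All of these inequalities are therefore equalities: everyone works, nobody is overpaid, and both profits and both rents equal a single number $\pi$.

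The wage gap can now be read off, since the same amount $\pi$ is withheld from a large group and from a small one. Segregation takes little more. The $2\times2$ table of profits by firm and by group has all its row and column sums equal to $\pi$. If one firm employs both groups, all four entries are positive, and the table yields two equations in one unknown wage. Generically these have no solution.

The proof is self-contained and gives slightly more than the original. GKP state their wage-gap result under the maintained assumption that the firms segregate, whereas here it holds in every market. I also identify exactly the markets in which segregation can fail.

\subsection*{Related Literature}

The model and Propositions \ref{p:bench}--\ref{p:gap} below are due to GKP, and I know of no proof of their EPSW results other than their own.\footnote{References to their numbering and to steps of their proofs are to the arXiv version.} They first establish the benchmark without EPSW through six cases, together with separate equal-profit and individual-rationality conditions. They then treat a firm that hires from only one group through four more cases, which draw on the benchmark. Finally they analyze two firms that both hire from both groups, and prove genericity.

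I borrow several ingredients from that proof. The takeover of a whole group appears in Step 3 of their proof of Proposition 2, where it is applied to the one configuration left by the earlier steps. The new point here is that it can be applied at the outset to an arbitrary outcome, which makes the preceding cases unnecessary. The threshold form of the exceptional outcome is also theirs, as are the idea of removing it by shifting probability mass and the family of core outcomes used for existence. Their wage-gap calculation likewise rests on equal profits.

Adding up coalitional constraints to show that all of them bind is a standard device in the theory of the core; see \citet{shapley} and \citet{SS}. \citet{KP} study the same notion of blocking under a wage monotonicity constraint, again through a case analysis. I use no result from these papers.

\section{Static Model}

\subsection{Model Description}

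The model is that of GKP, written in terms of employment shares. A worker's type $(g,v)\in\{A,B\}\times[0,1]$ consists of a group and a productivity. Group $A$ has mass $\beta\ge1$ and group $B$ has mass $1$. Productivity in group $g$ has distribution $F_g$ and mean $\E_g$, with a density $f_g$ that is bounded and bounded away from zero. Let $\mu$ be the measure on types with density $\beta f_A$ on group $A$ and $f_B$ on group $B$, and write $\int_g$ for an integral over group $g$.

An \emph{outcome} gives each firm $i\in\{1,2\}$ a pair $(s_i,w_i)$ of measurable functions of type. Here $s_i\in[0,1]$ is the share of the type that $i$ hires, $w_i\ge0$ is the wage it pays, and $s_1+s_2\le1$.\footnote{In the notation of GKP, $s_i=f^i_g/f_g$. The wage is set to zero where $s_i=0$. Its value there plays no role, and I leave this normalization implicit in constructions.} I treat unemployment as a third employer, with share $s_0:=1-s_1-s_2$ and wage $w_0:=0$. Firm $i$'s profit is
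\[
\pi_i:=\int s_i\,(v-w_i)\,d\mu .
\]
The average wage $AW_g$ is taken over all of group $g$, including the unemployed. The \emph{wage gap} is $AW_A-AW_B$. The \emph{wage ratio} is $AW_A/AW_B$, read as $+\infty$ if $AW_A>AW_B=0$. Two outcomes are \emph{equivalent} if they agree almost everywhere, possibly after the firms' names are exchanged.

Firm $j$ \emph{blocks} an outcome with an alternative $(s,w)$ if $\int s\,(v-w)\,d\mu>\pi_j$ and, for almost every type,
\begin{equation}\label{e:block}
s\;\le\; s_0+s_j\,\one\{w\ge w_j\}+s_{-j}\,\one\{w>w_{-j}\}.
\end{equation}
Thus it may recruit the unemployed at any wage, its own workers without a pay cut, and its rival's workers with a raise.\footnote{GKP require that one of four conditions hold. These correspond to using both, only the first, only the second, or neither of the indicator terms in \eqref{e:block}, so their disjunction is exactly \eqref{e:block}.} The \emph{core} is the set of outcomes that no firm blocks.

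Call a firm \emph{mixed} if it hires a positive mass of each group. \emph{EPSW} requires, in outcomes and in blocking alternatives alike, that a mixed firm pay a single wage to almost all of its workers.\footnote{GKP's formal restriction says that, among a mixed firm's workers, the essential supremum of wages in each group is at most the essential infimum in the other. Chaining the two inequalities shows that this is the same requirement.} An outcome is \emph{segregated} if one firm hires almost all of group $A$ and the other hires almost all of group $B$.

\subsection{Results}

All proofs are in Appendix \ref{app}.

\subsubsection{Core without EPSW}

\begin{proposition}\label{p:bench}
Without EPSW, an outcome is in the core if and only if almost every worker is employed at a wage equal to her productivity. There is a continuum of non-equivalent such outcomes.
\end{proposition}

The benchmark wage gap is therefore $\E_A-\E_B$, and the benchmark wage ratio is $\E_A/\E_B$.

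\subsubsection{Core with EPSW}

Fix $\beta$. As in GKP, a property holds \emph{generically} if it holds on an open and dense set of pairs $(F_A,F_B)$ satisfying the assumptions above, in the product of the weak-$^*$ topologies.

\begin{proposition}\label{p:seg}
Generically, every core outcome under EPSW is segregated.
\end{proposition}

To describe the possible exception, define for $c\in[0,1]$
\[
L_g(c):=\int_0^c v\,dF_g(v),\qquad H_g(c):=\int_c^1(v-c)\,dF_g(v).
\]
Both are continuous. $L_g$ increases strictly from $0$ to $\E_g$, and $H_g$ decreases strictly from $\E_g$ to $0$. The proof shows that in a non-segregated core outcome one firm hires everyone with productivity below some $c$ at wage $0$, the other hires everyone else at wage $c$, and
\begin{equation}\label{e:bal}
\beta L_A(c)=H_B(c),\qquad L_B(c)=\beta H_A(c).
\end{equation}
Each equation alone determines $c$, and generically the two values differ.

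The next result holds in every market, whether or not the firms segregate.

\begin{proposition}\label{p:gap}
Under EPSW, the two firms earn the same profit $\pi$ in any core outcome. Moreover:
\begin{enumerate}
\item There is a continuum of non-equivalent core outcomes.
\item If $\beta>1$, exactly one core outcome, up to equivalence, has the benchmark wage gap. Every other core outcome has a strictly larger gap.
\item If $\beta>1$, one core outcome has a larger wage gap than another if and only if it has a higher profit.
\item If $\beta\E_A>\E_B$, then for any $\beta\ge1$ the conclusions of Parts 2 and 3 hold for the wage ratio.
\end{enumerate}
\end{proposition}

Parts 2--4 come from the formulas
\begin{equation}\label{e:aw}
AW_A=\E_A-\pi/\beta,\qquad AW_B=\E_B-\pi .
\end{equation}

The last result sharpens Proposition \ref{p:seg} and is not needed for the others. The function $L_AL_B-H_AH_B$ increases strictly from $-\E_A\E_B$ to $\E_A\E_B$, so it has a unique zero $c^*\in(0,1)$. Put $\beta^*:=H_B(c^*)/L_A(c^*)$, a number that depends only on $(F_A,F_B)$.

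\begin{proposition}\label{p:sharp}
A non-segregated core outcome exists under EPSW if and only if $\beta=\beta^*$.
\end{proposition}

For instance, $F_A=F_B$ gives $\beta^*=1$. With identical distributions, then, any difference in group sizes forces segregation. GKP's example of a non-segregated core outcome, with uniform distributions and $\beta=1$, is the case $c^*=1/2$.

\section{Conclusion}

One comparison accounts for the static results of GKP. Without EPSW, each firm can capture the rents of both groups at once, so all rents vanish. With EPSW, each firm can still capture the rent of either group, so rents may be positive but must be equal. Equal rents weigh more heavily on each member of the smaller group, and they generically leave no room for a mixed firm. GKP's search model and their evidence from Chile are separate contributions, which this paper does not address.

\appendix
\setcounter{equation}{0}
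\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theobservation}{A\arabic{observation}}

\section{Proofs}\label{app}

\subsection*{Preliminaries}

Fix a core outcome, with or without EPSW. A firm can always hire nobody, so profits are nonnegative and hence finite. Write $x^+:=\max\{x,0\}$, and define the rent of group $g$ and the losses from unemployment and overpayment by
\[
R_g:=\int_g\sum_{k=0}^2 s_k\,(v-w_k)^+\,d\mu,\qquad
D:=\int\Big[s_0\,v+\sum_{i=1}^2 s_i\,(w_i-v)^+\Big]d\mu .
\]
These are nonnegative, and since $x=x^+-(-x)^+$,
\begin{equation}\label{e:id}
\pi_1+\pi_2=R_A+R_B-D .
\end{equation}

\begin{lemma}\label{l:take}
For each firm $j$ and each group $g$, $\pi_j\ge R_g$. Without EPSW, $\pi_j\ge R_A+R_B$.
\end{lemma}

\begin{proof}
Say that employer $k\in\{0,1,2\}$ \emph{underpays} a type if $s_k>0$ and $w_k<v$ there. For almost every type, all employers that underpay it pay the same wage. Otherwise some employers $k$ and $i$ both underpay a set $S$ of types of positive measure, with $w_k<w_i$ on $S$. Then $i$ is a firm, because $w_i>0$. Let it keep its wages and raise its share on $S$ to $s_i+s_k$. This satisfies \eqref{e:block}. It preserves compliance with EPSW, since $i$ hires the same types at the same wages as before. And it adds $\int_S s_k(v-w_i)\,d\mu>0$ to profit, so it is a block, a contradiction.

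For each type, let $\sigma$ be the total share that is underpaid and let $\omega$ be the common wage of that share, with $\omega:=0$ if $\sigma=0$. Then $R_g=\int_g\sigma\,(v-\omega)\,d\mu$. For $\varepsilon>0$, let firm $j$ hire the share $\sigma$ of each type in group $g$ at wage $\omega+\varepsilon$, and nobody else. Every recruit gets a raise, so \eqref{e:block} holds, and the firm is not mixed. As this is not a block, $\pi_j\ge R_g-\varepsilon(1+\beta)$. Let $\varepsilon\to0$. Without EPSW, the same offer can be made to both groups at once.
\end{proof}

Let $P_{ig}:=\int_g s_i\,(v-w_i)\,d\mu$ be firm $i$'s profit from group $g$.

\begin{lemma}\label{l:table}
In any core outcome under EPSW:
\begin{enumerate}
\item Almost every worker is employed, at a wage no higher than her productivity.
\item $\pi_1=\pi_2=R_A=R_B=:\pi$. Moreover, $P_{1A}=P_{2B}$ and $P_{1B}=P_{2A}$.
\item If the outcome is not segregated, then both firms are mixed and $\pi>0$.
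\end{enumerate}
\end{lemma}

\begin{proof}
Add the inequalities $\pi_1\ge R_A$ and $\pi_2\ge R_B$, and compare with \eqref{e:id}. It follows that $D=0$, which is Part 1, and that both inequalities bind. Exchanging the groups gives $\pi_1=R_B$ and $\pi_2=R_A$. By Part 1, $R_g=P_{1g}+P_{2g}$. So every row and column of the table $(P_{ig})$ sums to $\pi$, which gives Part 2.

If neither firm is mixed, full employment forces segregation. So suppose firm $i$ is mixed. It pays a single wage $c$, and almost all of its workers have $v>c$, by Part 1 and because productivity has no atoms. Hence $P_{iA}>0$ and $P_{iB}>0$. By Part 2, all four entries are positive.
\end{proof}

To verify that an outcome is in the core, I use the following immediate consequence of \eqref{e:block}.

\begin{observation}\label{o:floor}
If everyone is employed and all workers of each type earn the same wage, then a blocking firm must pay almost every worker it hires at least her current wage.
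\end{observation}

\subsection*{Proof of Proposition \ref{p:bench}}

In the core, Lemma \ref{l:take} gives $\pi_1+\pi_2\ge2(R_A+R_B)$, so \eqref{e:id} forces $R_A=R_B=D=0$. Thus almost every worker is employed and paid $v$. Conversely, in such an outcome no alternative earns a positive profit, by Observation \ref{o:floor}. For each $x\in(0,1)$, assigning productivities $v\le x$ to firm 1 and the rest to firm 2 gives a different such outcome. \qed

\subsection*{Proof of Proposition \ref{p:seg}}

\noindent\textbf{Step 1:} \emph{If a core outcome is not segregated, then \eqref{e:bal} has a solution.}

By Lemma \ref{l:table}, both firms are mixed. Label them so that their wages satisfy $c_1\le c_2=:c$. Workers of arbitrarily low productivity are employed and not overpaid, so $c_1=0$. Firm 2 could hire everyone with $v>c$ at wage $c+\varepsilon$. Letting $\varepsilon\to0$ gives
\[
\int s_2\,(v-c)\,d\mu=\pi_2\ \ge\ \int(v-c)^+\,d\mu .
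\]
Hence, up to a null set, firm 2 hires exactly the workers with $v>c$, and firm 1 hires the rest. Both firms have workers, so $0<c<1$. The identities $P_{1A}=P_{2B}$ and $P_{1B}=P_{2A}$ now read as \eqref{e:bal}.

\medskip
\noindent\textbf{Step 2:} \emph{The set $N$ of pairs $(F_A,F_B)$ for which \eqref{e:bal} has a solution $c\in[0,1]$ is closed and has a dense complement.}

The topology is metrizable, so it suffices to consider sequences. Let pairs $(F_A^n,F_B^n)\in N$ converge to $(F_A,F_B)$, and pass to a subsequence along which their solutions $c_n$ converge to some $c$. Distribution functions that converge weakly to a continuous distribution function converge uniformly \citep{polya}. Since
\[
L_g(c)=cF_g(c)-\int_0^cF_g(v)\,dv,\qquad H_g(c)=\int_c^1\big(1-F_g(v)\big)\,dv,
\]
the equations \eqref{e:bal} pass to the limit. So $N$ is closed.

Now take a pair in $N$ with solution $c$. The second equation of \eqref{e:bal} shows that $0<c<1$. For $0<\varepsilon<\inf f_A$, replace $f_A$ by the admissible density
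\[
f_A+\varepsilon\big(\one_{(c/2,\,c)}-\one_{(0,\,c/2)}\big).
\]
This raises $L_A(c)$ by $\varepsilon c^2/4$ and leaves $H_A(c)$, $L_B(c)$ and $H_B(c)$ unchanged. Thus $c$ still solves the second equation, and by strict monotonicity nothing else does. But $c$ no longer solves the first. The perturbed pair is therefore outside $N$, and it converges to the original pair as $\varepsilon\to0$. \qed

\subsection*{Proof of Proposition \ref{p:gap}}

Profits are equal by Lemma \ref{l:table}.

\medskip
\noindent\textbf{Proof of Part 1:} The construction is GKP's. For any $p$ between $0$ and $\min\{\beta H_A(1/2),L_B(1/2)\}$, choose $b\le1/2\le a$ with $\beta H_A(a)=L_B(b)=p$. Let firm 1 hire all of group $A$ at wage $\min\{v,a\}$. Let firm 2 hire all of group $B$, at wage $0$ if $v<b$ and at wage $v$ otherwise. Each firm earns $p$.

By Observation \ref{o:floor}, a blocking firm earns at most $p$ from each group, so it needs a positive profit from both. A positive profit from group $A$ requires hiring a positive mass with $v>a$, at wages of at least $a$. A positive profit from group $B$ requires hiring a positive mass with $v<b$, at wages below $v$ and hence below $a$. EPSW forbids doing both. So the outcome is in the core, and different values of $p$ give non-equivalent outcomes.

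\medskip
\noindent\textbf{Proof of Parts 2--4:} By Lemma \ref{l:table}, each group's total pay is its total productivity minus $\pi$. This gives \eqref{e:aw}, and also $0\le\pi\le\E_B$. Therefore
\[
AW_A-AW_B=\E_A-\E_B+\Big(1-\frac1\beta\Big)\pi ,
\]
which is strictly increasing in $\pi$ if $\beta>1$. If $\beta\E_A>\E_B$, then $AW_A>0$ and
\[
\frac{AW_A}{AW_B}=\frac1\beta\Big(1+\frac{\beta\E_A-\E_B}{\E_B-\pi}\Big),
\]
which is strictly increasing in $\pi\in[0,\E_B]$, with the value $+\infty$ at the right endpoint. Both expressions take their benchmark values at $\pi=0$.

It remains to see that exactly one core outcome, up to equivalence, has $\pi=0$. One exists, by Part 1 with $p=0$. By Lemma \ref{l:table}, any such outcome is segregated and has $R_A=R_B=D=0$, so it pays almost every worker $v$. This determines it up to equivalence. \qed

\subsection*{Proof of Proposition \ref{p:sharp}}

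If $c$ solves \eqref{e:bal}, multiplying the two equations gives $c=c^*$, and then the first gives $\beta=\beta^*$. With Step 1 of the proof of Proposition \ref{p:seg}, this proves necessity.

Conversely, let $\beta=\beta^*$, so that $c=c^*$ solves \eqref{e:bal}. Let firm 1 hire everyone with $v<c$ at wage $0$, and let firm 2 hire everyone else at wage $c$. By \eqref{e:bal}, every row and column of the table $(P_{ig})$ has the same sum $\pi$. Now apply Observation \ref{o:floor}. An alternative confined to one group earns at most that group's column sum. An alternative paying a single wage below $c$ attracts only workers with $v<c$, so it earns at most $\pi_1$. One paying a single wage of at least $c$ earns at most $\int(v-c)^+d\mu=\pi_2$. No lawful alternative earns more than $\pi$, so this non-segregated outcome is in the core. \qed

\end{document}
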